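\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Minimal free resolutions of arbitrary sheaves on the projective plane and the Bridgeland walls they detect}
\author{Claude}
\date{Autonomous unpublished manuscript}

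\begin{abstract}
Leal, Lozano Huerta and Ryan showed that the object which destabilizes a general sheaf on the plane is a subcomplex of its minimal free resolution, and conjectured the same for all sheaves. We determine exactly the walls along which subcomplexes compute the Bridgeland stability of every sheaf. If a wall has radius $\rho$ and its center is at distance $\lambda$ from the integers, the condition is $\rho^2\le\min\{(2-\lambda)^2,\ \lambda^2+3\lambda+\frac32\}$. The bound is asymptotically sharp on the Hilbert scheme $\PP^{2[n]}$ as $n\to\infty$. Along all walls, stability is computed by factorizations of the resolution through vector bundles. We deduce a second conjecture of the same authors, on the edge of the movable cone of $\PP^{2[n]}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is about the extent to which the minimal free resolution
\[0\to F_1\xrightarrow{\ \varphi\ }F_0\to U\to 0\]
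of a semistable sheaf on $\PP^2$ shows where, and by which object, $U$ is destabilized in the sense of Bridgeland. For a primitive character $\xi$, the Bridgeland walls correspond to the walls of the stable base locus decomposition of the moduli space $M(\xi)$ \cite{ABCH,LZ}. The question thus compares syzygies with birational geometry.

\medskip\noindent
A \emph{subcomplex} of the resolution is a pair of direct summands $F_i'\subset F_i$ with $\varphi(F_1')\subset F_0'$. Equivalently, it is a block of zeros in a matrix for $\varphi$. The main theorem of Leal, Lozano Huerta and Ryan \cite[Theorem A]{LLR} (see also \cite{LLR2}) identifies the Gaeta triangle of Coskun, Huizenga and Woolf \cite{CHW}, which destabilizes the general sheaf in $M(\xi)$, with a subcomplex. Their Theorem B treats the general point of the extremal divisor of $\PP^{2[n]}$ for triangular and tangential $n$. They conjecture that all destabilizing objects of all sheaves arise from subcomplexes \cite[Conjecture 5.3]{LLR}. The description by Coskun and Huizenga \cite{CH} of the destabilizing objects of monomial ideals is of the same kind.

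\medskip\noindent
\textbf{Question:} \textit{Along which walls do the subcomplexes of the minimal free resolution determine the stability, and the destabilizing objects, of every sheaf?}

\medskip\noindent
We answer this completely. A \emph{wall} is a semicircle $W$ in the upper half-plane of stability conditions, with real endpoints $a<b$, center $s_0$ and radius $\rho$. It defines a \emph{weight}
\[\theta=\theta_W=-2\ch_2+(a+b)\ch_1-ab\ch_0,\qquad\text{so that}\qquad \theta(\OO(k))=(k-a)(b-k).\]
We call $W$ \emph{rational} if $\theta$ has rational coefficients, and a \emph{numerical wall} for $U$ if $\theta(U)=0$ and $b<\mu(U)$. Let $\lambda\in[0,\frac12]$ be the distance from $s_0$ to $\ZZ$, and put
\[\tau(W)=\min\left\{(2-\lambda)^2,\ \lambda^2+3\lambda+\tfrac32\right\}.\]
We say that $W$ is \emph{narrow} if $\rho^2\le\tau(W)$, and \emph{strictly narrow} if $\rho^2<\tau(W)$. The \emph{twists} of a sum of line bundles are the degrees of its summands. The \emph{slopes} of a sheaf are its Harder--Narasimhan slopes.

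\begin{thmA}
Let $U$ be any slope-semistable sheaf on $\PP^2$, and let $W$ be a numerical wall for $U$.
\begin{enumerate}
\item[(a)] $U$ is semistable along $W$ if and only if the twists of $F_0$ and $F_1$ lie in $[a,b]$, and $\theta(K)\ge\theta(F_0)$ whenever $\varphi$ factors through a vector bundle $K$ with slopes in $[a,b]$. In that case, each destabilizing subobject along $W$ is the cone of $F_1\to K$ for such a factorization with $\theta(K)=\theta(F_0)$.
\item[(b)] If $W$ is narrow, then $U$ is semistable along $W$ if and only if no subcomplex has negative weight. In that case, each term of the Harder--Narasimhan filtration of $U$ just inside $W$ is a subcomplex.
\item[(c)] If $W$ is strictly narrow and $U$ is semistable along $W$, then $U$ has the Gaeta Betti diagram, and its destabilizing subobjects are exactly the nonzero proper subcomplexes of weight zero.
\end{enumerate}
\end{thmA}

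\noindent
No genericity is assumed. The next statement shows that the theorem extends \cite[Theorem A]{LLR} from the general sheaf to all sheaves, and adds a test for semistability. See Corollary \ref{cor:eff} for details, and Remark \ref{rmk:exc} for the remaining characters.

\begin{coro}
Suppose that $M(\xi)=\PP^{2[n]}$ with $n\geq 2$, or that $\Delta(\xi)\ge 36$. Then the wall which gives the primary edge of the effective cone is narrow. Hence Theorem A\,(b) applies there to every sheaf in $M(\xi)$.
\end{coro}

\noindent
We also prove \cite[Conjecture 4.11]{LLR}, which was checked there for exceptional bundles of rank less than $100$. This is Corollary \ref{cor:mov}.

\begin{coro}
Suppose that the controlling exceptional bundle of $\PP^{2[n]}$ has rank at least three and is numerically orthogonal to the ideal sheaves. Then every ideal sheaf destabilized along the wall of the primary edge of the movable cone has the Gaeta Betti diagram, and each of its destabilizing subobjects is a subcomplex.
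\end{coro}

\noindent
Our second result says that the hypothesis in Theorem A\,(b) is optimal. Call a wall $W$ \emph{undetected} for a stable sheaf $U$ if $U$ is destabilized along $W$, while every nonzero proper subcomplex of its minimal free resolution has positive weight. Then no subcomplex even has the character of a destabilizing object.

\begin{thmB}\leavevmode
\begin{enumerate}
\item[(a)] Every rational wall which is not narrow is undetected for some stable sheaf.
\item[(b)] Let $\epsilon>0$. For every sufficiently large $n$, some ideal sheaf in $\PP^{2[n]}$ has an undetected wall $W$ with $\rho^2<\tau(W)+\epsilon$.
\end{enumerate}
\end{thmB}

\noindent
A wall along which a stable sheaf is destabilized is rational, so Theorems A and B together answer the Question. They do not decide, for one fixed $\xi$, which of its wider walls are undetected.

\medskip\noindent
The two terms in $\tau(W)$ come from the two ways in which the horseshoe lemma can fail for a sequence $0\to A\to U\to B\to 0$. A generator of $B$ may fail to lift to $U$, or a syzygy of $B$ may cancel a generator of $A$. Each failure needs an exceptional bundle $F$ with $\theta(F)\geq 0$ and $\theta(F(-3))\geq 0$, of rank one in the first case and rank two in the second. For Theorem B, we place such a failure in the middle of a four-step extension. We then deform the first two and the last two steps to stable objects while keeping the failure.

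\medskip\noindent
The inequality on subcomplexes is the semistability condition of King \cite{K} and Dr\'ezet--Trautmann \cite{DT}. Maican \cite{Mai} compared it with the semistability of one-dimensional sheaves. The form of Theorem A\,(a) is suggested by the notion of a full map with respect to a rank function \cite{Sch}.

\section*{Organization of the paper}
\noindent
Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:A} proves Theorem A. Section \ref{sec:cones} applies it to the effective and movable cones. Section \ref{sec:B} proves Theorem B.

\section{Preliminaries}\label{sec:prelim}

\noindent
We work over $\mathbb{C}$, and write $\OO=\OO_{\PP^2}$ and $\TT=\TT_{\PP^2}$.

\subsection{Characters and exceptional bundles}
A class of rank $r\ne0$ has slope $\mu=\ch_1/r$ and discriminant $\Delta=\mu^2/2-\ch_2/r$. With $P(t)=(t+1)(t+2)/2$, we have
\begin{equation}\label{eq:theta}
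\chi(x,y)=r_xr_y\big(P(\mu_y-\mu_x)-\Delta_x-\Delta_y\big),\qquad \theta_W(x)=r_x\big(\rho^2+2\Delta_x-(\mu_x-s_0)^2\big).
\end{equation}
An exceptional bundle $E$ has $\Delta_E=\frac12(1-r_E^{-2})$, and its rank is a Markov number $1,2,5,13,\dots$. Let $I_E$ be the open interval with center $\mu_E$ and radius $x_E<\frac12$, where $P(-x_E)=\Delta_E+\frac12$. The Dr\'ezet--Le Potier function $\delta$ is the continuous function which equals $P(-|\mu-\mu_E|)-\Delta_E$ on each $I_E$. It takes values in $[\frac12,1]$ and is $\frac32$-Lipschitz.

Suppose that $\xi$ has positive rank and $\Delta>\delta(\mu)$. Then $M(\xi)$ is irreducible of positive dimension. Its general member is stable, is locally free if the rank is at least two, and has balanced restriction to a general line \cite{LP}. It also has the \emph{Gaeta Betti diagram}: its twists lie among three consecutive integers, and no twist occurs in both $F_0$ and $F_1$. This diagram is determined by $\xi$; see \cite[\S2.4]{LLR}.

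\subsection{Stability along a wall}
The stability condition at $(s,t)$, $t>0$, has heart $\Coh^s$, the tilt of $\Coh(\PP^2)$ at slope $s$, and slope function
\[\nu_{s,t}=\frac{\ch_2-\frac12(s^2+t^2)\ch_0}{\ch_1-s\ch_0}.\]
For $(s,t)\in W$ we have $\nu_{s,t}-s_0=-\theta/(2\ch_1-2s\ch_0)$. Shift phases so that the semistable objects of $\Coh^s$ with $\theta=0$ have phase $1$. Let $\cP(J)$ be the category of objects with Harder--Narasimhan phases in $J$, and put $\cP=\cP(1)$. Its objects are called \emph{semistable along $W$}. It is an abelian category of finite length, and the \emph{destabilizing subobjects} of $U\in\cP$ are its nonzero proper subobjects in $\cP$. The weight is positive on nonzero objects of $\cP(0,1)$ and negative on those of $\cP(1,2)$. Just inside $W$, the objects of $\cP$ are ordered by
\[\kappa=\ch_0/(\ch_1-s_0\ch_0),\]
and just outside $W$ they are ordered by $-\kappa$. We use the following standard facts.

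\begin{enumerate}
\item[(S1)] For intervals $J$ with integer or infinite endpoints, $\cP(J)$ does not depend on $(s,t)\in W$ \cite[\S1.3]{LZ}. Varying $s$ shows the following. An object of $\cP(\ge1)$ has cohomology sheaves in degrees $\le0$, and $\mathcal H^0$ has slopes $\ge b$. An object of $\cP(\le1)$ has cohomology sheaves in degrees $\ge-1$, and $\mathcal H^{-1}$ is torsion-free with slopes $\le a$.
\item[(S2)] Line bundles and skyscraper sheaves are stable \cite[\S6]{ABCH}. We have $\OO_p\in\cP(1,2)$. The phase of $\OO(k)$ is $<0$, $=0$, in $(0,1)$, $=1$ or $>1$ according as $k<a$, $k=a$, $a<k<b$, $k=b$ or $k>b$.
\item[(S3)] The functor $X\mapsto X^\vee[1]$ takes $\cP_W(\le1)$ to $\cP_{-W}(\ge1)$ and $\cP_W$ to $\cP_{-W}$, where $-W$ is the mirror image of $W$ \cite{Mar}.
\item[(S4)] If $X,Y\in\cP$ and $k>0$, then $Y(-k)\in\cP(<1)$ \cite[\S2]{LZ}. By Serre duality, $\Ext^i(X,Y)$ and $\Ext^i(X,Y(-1))$ vanish for $i\ge2$.
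\item[(S5)] The objects of $\cP$ of class $x$ are the King-semistable representations of a quiver with relations \cite[\S\S7--8]{ABCH}. By (S4) they form a smooth stack of dimension $-\chi(x,x)$. Finitely many classes of subobjects occur, and having a subobject of a given class is a closed condition.
\item[(S6)] For $s<\mu(U)$, a torsion-free sheaf $U$ is Gieseker stable if and only if it is stable at $(s,t)$ for $t\gg0$.
\end{enumerate}

\noindent
Say that $W$ \emph{encloses the pair of} $F$ if $\theta(F)>0$ and $\theta(F(-3))>0$. By \eqref{eq:theta}, it encloses the pair of some $\OO(k)$ exactly when $\rho>2-\lambda$, and the pair of some $\TT(k)$ exactly when $\rho^2+\frac34>(\frac32+\lambda)^2$. Hence
\begin{equation}\label{eq:narrow}
W\text{ is narrow}\iff W\text{ encloses the pair of no $\OO(k)$ and no $\TT(k)$}.
\end{equation}
Likewise, $W$ is strictly narrow exactly when $\theta(F)<0$ or $\theta(F(-3))<0$ for each of these bundles $F$.

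\subsection{The collapsing wall}
Let $\xi$ have positive rank and $\Delta>\delta(\mu)$. Let $f_\xi(D)$ be the smaller slope of a class $y$ of discriminant $D$ with $\chi(y,\xi)=0$, namely
\[f_\xi(D)=\mu+\tfrac32-\sqrt{2\Delta+2D+\tfrac14}.\]

\begin{theorem}[{\cite[\S\S4--5]{CHW}, \cite[Theorem 0.1]{LZ}}]\label{thm:CHW}
There is a unique exceptional bundle $E=E(\xi)$ with $f_\xi(\frac12)\in I_E$. Put $h=\chi(E,\xi)$. The general sheaf in $M(\xi)$ is destabilized along the numerical wall with $\theta(E)=0$ if $h>0$, with $\theta(E(-3))=0$ if $h<0$, and with $\theta$ proportional to $\chi(E,-)$ if $h=0$. It is stable along all larger walls.
\end{theorem}

\noindent
This wall is the \emph{collapsing wall}, and it gives the primary edge of the effective cone. The bundle $E$ is the dual of the controlling bundle, written $E_{-(\alpha\cdot\beta)}$ in \cite{LLR}. By the theorem, the general sheaf is stable along a numerical wall $W$ if
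\begin{equation}\label{eq:outside}
h\ge0\text{ and }\theta_W(E)>0,\qquad\text{or}\qquad h<0\text{ and }\theta_W(E(-3))>0.
\end{equation}

\section{Destabilizing objects via free resolutions}\label{sec:A}

\noindent
We fix a wall $W$ and prove Theorem A. Write $w(k)=\theta(\OO(k))$.

\subsection{Resolutions of semistable objects}
A \emph{free complex} is a complex $X=[X_1\to X_0]$ of sums of line bundles in degrees $-1$ and $0$. It is \emph{minimal} if its matrix has no nonzero constant entry. We call the summands of $X_0$ \emph{generators} and those of $X_1$ \emph{syzygies}.

Line bundles have no $H^1$, so the spectral sequence computing $\Ext^*(X,Y)$ for two free complexes degenerates at $E_2$. Thus morphisms in $D^b(\PP^2)$ are chain maps up to homotopy, and there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\Hom(X_1,Y_0)/\text{homotopy}\to\Ext^1(X,Y)\to\Ext^2(X_0,Y_1).
\end{equation}
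In particular, an object is represented by at most one minimal free complex, up to isomorphism. For a torsion-free sheaf, this complex is the minimal free resolution.

\begin{prop}\label{prop:res}
Every $X\in\cP$ is represented by a minimal free complex in which $X_0$ has twists in $(a,b]$ and $X_1$ has twists in $[a,b)$.
\end{prop}

\begin{proof}
By (S2) and Serre duality, the hypercohomology of $X$ satisfies
\[H^0(X(-k))=0\ \ (k>b),\qquad H^1(X(-k))=0\ \ (k<a+3),\qquad H^2(X(-k))=0\ \ (k<b+3).\]
Choose minimal generators of the finite length graded module $\bigoplus_{k>a}H^0(X(-k))$. They give a triangle $X_1\to X_0\to X$, where $X_0$ is a sum of line bundles with twists in $(a,b]$, and $X_1$ has cohomology sheaves in degrees $0$ and $1$. We obtain
\[H^1(X_1(-k))=0\ \ (k>a),\qquad H^2(X_1(-k))=0\ \ (k<a+3),\qquad H^3(X_1(-k))=0\ \ (k<b+3).\]
Thus $H^i(X_1(m-i))=0$ for all $i\ge1$ when $m=-\lfloor a\rfloor$. As for Castelnuovo--Mumford regularity, the Koszul complex gives the same vanishing for all larger $m$. Hence $H^1(X_1(j))=0$ for every $j\in\ZZ$.

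Taking $j\gg0$ shows that $X_1$ is a sheaf. It is torsion-free by (S1), so it splits by Horrocks' criterion. Its twists are $\ge a$ by the vanishing of $H^2$. The complex is minimal by the choice of generators. A syzygy of twist $k\ge b$ would map to zero in $X_0$ and give a summand $\OO(k)[1]$ of $X$, contradicting (S2).
\end{proof}

\begin{lem}\label{lem:sub}
Let $S$ be a subcomplex of the minimal free complex of $X\in\cP$. Then $\theta(S)\ge0$. If $\theta(S)=0$, then $S$ is a subobject of $X$ in $\cP$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:res} and (S2), both $S$ and the quotient complex $Q$ lie in $\cP(0,2)$. The triangle $S\to X\to Q$ then gives $S\in\cP(0,1]$ and $Q\in\cP[1,2)$. So $\theta(S)\ge0$, and in case of equality $S,Q\in\cP$.
\end{proof}

\begin{lem}\label{lem:T}
Let $X\in\cP$, and let $k$ be an integer in $(a,b)$.
\begin{enumerate}
\item[(a)] If $X$ has a syzygy of twist $k$, then $\theta(\TT(k))\ge0$. In case of equality, $\TT(k)$ is a subobject of $X$ in $\cP$.
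\item[(b)] If $X$ has a generator of twist $k$, then $\theta(\TT(k-3))\ge0$. In case of equality, $\TT(k-3)[1]$ is a quotient of $X$ in $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
The Euler sequence gives
\[\TT(k)=[\OO(k)\to\OO(k+1)^3],\qquad \TT(k-3)[1]=[\OO(k-1)^3\to\OO(k)].\]
If $k+2\le b$, the slope of $\TT(k)$ lies in $(a,b)$, and $\theta(\TT(k))>0$. Otherwise the syzygy maps by linear forms to the generators of twist $k+1$. It therefore lies in a subcomplex $[\OO(k)\to\OO(k+1)^m]$ given by $m\le3$ independent linear forms. Lemma \ref{lem:sub} gives $m\,w(k+1)\ge w(k)>0$. Hence $\theta(\TT(k))=3w(k+1)-w(k)\ge0$. Equality forces $m=3$, and then Lemma \ref{lem:sub} applies again. Part (b) is dual.
\end{proof}

\subsection{Factorizations through vector bundles}

\begin{lem}\label{lem:bundle}
A vector bundle $K$ with slopes in $[a,b]$ lies in $\cP[0,1]$.
\end{lem}

\begin{proof}
Suppose $Y\in\cP(>1)$ has a nonzero map to $K$, and let $I\subset K$ be the image of $\mathcal H^0(Y)$. By (S1), $I$ is slope-semistable of slope $b$, and the kernel of $\mathcal H^0(Y)\to I$ has slopes $\ge b$. The cone of $Y\to I$ is therefore built from positive shifts of $\Coh^s$, so $I\in\cP(>1)$. As $I\in\Coh^s$, this gives $\theta(I)<0$. But $\theta(I)=2r_I\Delta_I\ge0$ by Bogomolov's inequality. Hence $K\in\cP(\le1)$. Applying this to $K^\vee$ and $-W$ gives $K\in\cP(\ge0)$.
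\end{proof}

\begin{lem}\label{lem:K}
Let $U=[F_1\xrightarrow{\varphi}F_0]$ have twists in $[a,b]$. Let $A\to U\to B$ be a triangle with $A\in\cP(\ge1)$ and $B\in\cP(\le1)$. Then $\varphi$ factors through a vector bundle $K$ with slopes in $[a,b]$, which fits into triangles
\[F_1\to K\to A,\qquad K\to F_0\to B.\]
\end{lem}

\begin{proof}
Define $K$ by the second triangle. The octahedral axiom gives the first triangle and the factorization. By (S1), the first triangle puts $K$ in degrees $\le0$ and the second puts it in degrees $\ge0$, so $K$ is a sheaf. By (S2) and the second triangle, $\Ext^i(\OO_p,K)=0$ for $i\le1$ and every point $p$. So $K$ is locally free. The bounds on its slopes follow from (S1) and the exact sequences $F_1\to K\to\mathcal H^0(A)\to0$ and $0\to\mathcal H^{-1}(B)\to K\to F_0$.
\end{proof}

\begin{proof}[Proof of Theorem A\,(a)]
Note that $\theta(F_0)=\theta(F_1)$. Suppose $U\in\cP$. The twists lie in $[a,b]$ by Proposition \ref{prop:res}. Given a factorization through $K$, let $A$ and $B$ be the cones of $F_1\to K$ and $K\to F_0$. By Lemma \ref{lem:bundle}, $A\in\cP(\ge0)$ and $B[-1]\in\cP(\le1)$. The triangle $B[-1]\to A\to U$ gives $A\in\cP[0,1]$. So $\theta(K)-\theta(F_1)=\theta(A)\ge0$. The statement on destabilizing subobjects is Lemma \ref{lem:K}.

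Conversely, suppose that the twists lie in $[a,b]$ and $U\notin\cP$. Since $U\in\Coh^s$ and $\theta(U)=0$, the part $A$ of $U$ with phases $>1$ has $\theta(A)<0$. Lemma \ref{lem:K} gives a factorization with $\theta(K)<\theta(F_0)$.
\end{proof}

\subsection{Narrow walls}

\begin{prop}\label{prop:crit}
In the setting of Theorem A, suppose that $W$ is narrow and $U\notin\cP$. Then some subcomplex has negative weight.
\end{prop}

\begin{proof}
A generator with twist outside $[a,b]$ is such a subcomplex. If a syzygy has twist outside $[a,b]$, deleting it gives one. So assume that all twists lie in $[a,b]$.

Let $A\to U\to B$ be the triangle with $A\in\cP(>1)$ and $B\in\cP(0,1]$. If $b\in\ZZ$, then $\OO(b)$ is a simple object of the heart $\cP(0,1]$. In that case replace $B$ by its quotient by $\OO(b)\otimes\Hom(\OO(b),B)$, and enlarge $A$ accordingly. In all cases $\theta(A)<0$, and
\[H^0(B(-k))=0\ \text{ for }k\ge b,\qquad H^1(A(-k))=\Hom(A,\OO(k-3)[1])^*=0\ \text{ for }k-3\le a.\]
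Let $K$ be as in Lemma \ref{lem:K}. The space $H^1(K(-k))$ is a quotient of the first group and a subspace of the second. By \eqref{eq:narrow} it vanishes for every $k$. So $K$ is a sum of line bundles.

Now consider decompositions $F_i=F_i'\oplus F_i''$, together with a factorization of the block $F_1'\to F_0''$ through a sum $K'$ of line bundles with twists in $[a,b]$, such that
\begin{equation}\label{eq:budget}
\theta(F_0')+\theta(F_1'')+\theta(K')\le\theta(K).
\end{equation}
One example is $F_0'=F_1''=0$ and $K'=K$. We claim that if $K'\ne0$, then its rank can be lowered. Take a summand $\OO(k)$ of $K'$, with maps $u\colon F_1'\to\OO(k)$ and $v\colon\OO(k)\to F_0''$. It suffices to make $u$ or $v$ vanish while increasing $\theta(F_0')+\theta(F_1'')$ by at most $w(k)$. Assume that both are nonzero.

If $v$ is a split injection, move its image to $F_0'$. If $u$ is a split surjection, replace $F_1'$ by $\ker u$. Otherwise neither map has a nonzero constant entry, and so $a\le k-1<k+1\le b$. By \eqref{eq:narrow}, either $\theta(\TT(k))\le0$ or $\theta(\TT(k-3))\le0$. In the first case $k+2>b$, so $v$ lands in a summand $\OO(k+1)^m$ of $F_0''$ with $m\le3$. Moving this summand to $F_0'$ costs at most $3w(k+1)\le w(k)$. The second case is dual. This proves the claim.

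We reach $K'=0$. Then $[F_1'\to F_0']$ is a subcomplex, and by \eqref{eq:budget} its weight is at most $\theta(K)-\theta(F_1)<0$.
\end{proof}

\begin{lem}\label{lem:horse}
Let $0\to A\to U\to B\to0$ be exact in $\cP$. Then $A$ is a subcomplex of the minimal free complex of $U$, unless one of the following holds for some integer $k$:
\begin{enumerate}
\item[(i)] $B$ has a generator of twist $k$, and $A$ has a syzygy of twist at most $k-3$;
\item[(ii)] $B$ has a syzygy of twist $k$, and $A$ has a generator of twist $k$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, then $\Ext^2(B_0,A_1)=0$. By \eqref{eq:ext}, the extension class is given by a map $B_1\to A_0$. So $U$ is represented by a block triangular complex $[A_1\oplus B_1\to A_0\oplus B_0]$. If (ii) also fails, this complex is minimal.
\end{proof}

\begin{proof}[Proof of Theorem A\,(b) and (c)]
The criterion in (b) is Lemma \ref{lem:sub} together with Proposition \ref{prop:crit}.

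Suppose that $W$ is strictly narrow and $U\in\cP$. Then $[a,b]$ contains at most three integers, which rules out (i). Lemma \ref{lem:T} rules out (ii). So every subobject of $U$ is a subcomplex, and Lemma \ref{lem:sub} gives the converse. Lemma \ref{lem:T} also shows that no twist occurs in both $F_0$ and $F_1$. This proves (c).

Finally, suppose that $W$ is narrow, and that $A$ is a nonzero proper term of the Harder--Narasimhan filtration of $U\in\cP$ with respect to $\kappa$. If (i) holds, then \eqref{eq:narrow} forces $k=b$ or $k-3=a$. By Lemma \ref{lem:sub}, either $\OO(b)$ is a subobject of $B$ or $\OO(a)[1]$ is a quotient of $A$. If (ii) holds, then by \eqref{eq:narrow} and Lemma \ref{lem:T}, either $\TT(k)$ is a subobject of $B$ or $\TT(k-3)[1]$ is a quotient of $A$. By duality it is enough to show that these subobjects maximize $\kappa$ on $\cP$, since then they cannot lie in $B$.

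A stable $X\in\cP$ of positive rank has $\mu\ge b$ and $2\Delta=(\mu-a)(\mu-b)$. So $\kappa=1/(\mu-s_0)$ is a decreasing function of $\Delta\ge0$, which settles the case of $\OO(b)$. By (S4), $r^2(1-2\Delta)=\chi(X,X)\le1$. Hence either $\Delta\ge\frac38=\Delta(\TT)$, or $X$ has the class of $\OO(b)$ with $b\in\ZZ$. If $\theta(\TT(k))=0$ and $a<k<b$, then $k+1<b<k+2$, so the latter does not occur. This settles the case of $\TT(k)$.
\end{proof}

\section{The edges of the effective and movable cones}\label{sec:cones}

\noindent
Let $\xi$, $E$ and $h$ be as in Theorem \ref{thm:CHW}, and let $r$ be the rank of $\xi$. Let $W_E$ be the numerical wall with $\theta(E)=0$ if $h\ge0$, and with $\theta(E(-3))=0$ if $h<0$. For $h\ne0$ this is the collapsing wall. For triangular and tangential $n$ it is the wall studied in \cite[Theorem B]{LLR}.

\begin{cor}\label{cor:eff}
Suppose that $M(\xi)=\PP^{2[n]}$ with $n\ge2$, or that $\Delta(\xi)\ge36$. Then the collapsing wall is narrow. So is $W_E$, except possibly for $\PP^{2[n]}$ with $n\in\{3,6,10,15,21,28\}$. If $r_E\ge5$, then $W_E$ is strictly narrow.
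\end{cor}

\begin{proof}
Note that $\tau\ge\frac32$ for every wall. If $h=0$, the collapsing wall has $\rho^2=2\Delta_E+\frac14<\frac32$. It remains to treat $W_E$.

Put $D=\mu(\xi)-\mu_E$. Let $\frac32+e$ be the distance from the center of $W_E$ to $\mu_E$ if $h\ge0$, and to $\mu_E-3$ if $h<0$. Then \eqref{eq:theta} gives $\rho^2=(\frac32+e)^2-2\Delta_E$ and
\[e=\frac1D\left(\frac1{r_E^2}-\frac h{r\,r_E}\right)\ \text{ if }h\ge0,\qquad e=-\frac1{D+3}\left(\frac1{r_E^2}-\frac h{r\,r_E}\right)<0\ \text{ if }h<0.\]
If $e<0$, then either $\rho^2<\frac32$, or $r_E=1$ and $\rho=1+\lambda<\frac32$. In both cases $W_E$ is strictly narrow.

Assume $e\ge0$. Then $h\ge0$, so $P(D)\ge\Delta(\xi)+\Delta_E$. This gives $D\ge7$ if $\Delta(\xi)\ge36$, and $D\ge1$ for $\PP^{2[n]}$ (for $n=2$ we have $E=\OO(-1)$).
\begin{itemize}
\item If $r_E\ge5$, then $e\le\frac1{25}$ and $\rho^2\le(\frac{77}{50})^2-\frac{24}{25}<\frac32$.
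\item If $r_E=2$, then $\lambda=e\le\frac14$ and $\rho^2=\lambda^2+3\lambda+\frac32=\tau(W_E)$.
\item If $r_E=1$ and $e\le\frac17$, then $\lambda=\frac12-e$ and $\rho^2=(2-\lambda)^2=\tau(W_E)$.
\end{itemize}
In the remaining case $r_E=1$ and $e>\frac17$. This forces $D<7$, hence $r=1$ and $h=0$. So $n=P(D)$ with $D\in\{1,\dots,6\}$.
\end{proof}

\begin{rmk}\label{rmk:exc}
The proof shows that the collapsing wall is strictly narrow for every $\xi$ with $h\le0$. If $h>0$, the Gaeta triangle is given by a subobject $E^h\subset U$, and such a subobject is a subcomplex along any wall. Indeed, put $j=\lfloor\mu_E\rfloor$. All twists in $\cP$ are at most $j$, and those of $E$ are at least $j-2$, so Lemma \ref{lem:horse}\,(i) fails. If $E=\OO(j)$, then $b=j$ and (ii) fails. Otherwise a generator of $E$ has twist $k=j$, or twist $k=j-1$ with $\chi(\TT(k),E)<0$. In both cases $\mu(\TT(k))>\mu_E$. So $\theta(\TT(k))<0$ by \eqref{eq:theta}, and (ii) fails by Lemma \ref{lem:T}. This recovers the subcomplexes of \cite[Theorem A]{LLR} for all $\xi$.
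\end{rmk}

\begin{cor}\label{cor:mov}
Let $M(\xi)=\PP^{2[n]}$, and suppose that $h=0$ and $r_E\ge3$. Let $W$ be the wall of the primary edge of the movable cone. Then every ideal sheaf which is semistable along $W$ has the Gaeta Betti diagram, and all of its destabilizing subobjects are subcomplexes.
\end{cor}

\begin{proof}
We show that $W$ is strictly narrow unless $n=7$, and treat $n=7$ directly.

Let $E_-$ and $E_+$ be the left and right dyadic neighbors of $E$, of ranks $r_-$ and $r_+$. Then $\xi=q[E_-]-p[E_+(-3)]$ for positive integers $p,q$ with $qr_--pr_+=1$. By \cite[Theorem 0.5]{LZ}, $W=W_E$ if $q\ge3r_+$, and then Corollary \ref{cor:eff} applies. If $q<3r_+$, the same theorem says that $W$ is the wall on which
\[x=[E]-(3r_+-q)[E_-]=q[E_-]-[E']\]
has weight zero. Here $E'$ is the left mutation of $E$ through $E_-$. The triple $(E_+(-3),E',E_-)$ is exceptional, with
\[\chi(E_+(-3),E')=3r_-,\qquad\chi(E',E_-)=3r_+,\qquad\chi(E_+(-3),E_-)=3r_E.\]
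Put $y=\xi-x=[E']-p[E_+(-3)]$ and $d=pq\,r_E-qr_+-pr_-$. Since $p<3r_-$, we find
\[\chi(x,x)=q^2-3r_+q+1<0,\quad\chi(y,y)=p^2-3r_-p+1<0,\quad\chi(x,y)=-1,\quad\chi(y,x)=-1-3d.\]
Any two classes of weight zero satisfy
\[\chi(x,x)\chi(y,y)-\chi(x,y)\chi(y,x)=\tfrac19\big(\chi(x,y)-\chi(y,x)\big)^2\big(\tfrac54-\rho^2\big).\]
To see this, check it on the basis $(1,a,a^2/2)$, $(1,b,b^2/2)$ of $\ker\theta$, and note that both sides scale alike under a change of basis. It follows that $\rho^2<\frac54+(1+3d)/d^2$, which is less than $\frac32$ when $d\ge13$.

A Markov triple $(r_-,r_+,r_E)$ with $r_E\ge13$ has $r_E-r_--r_+\ge7$ and $r_--r_+\ne1$. In that case $pq\ge2$ and $d\ge14$. For $r_E=5$, the possible values of $(r_-,r_+,p,q)$ are
\[(1,2,2,5),\quad(2,1,3,2),\quad(1,2,1,3),\quad(2,1,1,1),\qquad\text{with}\quad d=38,\ 22,\ 8,\ 2.\]
The third is $n=18$. There $\lambda=\frac18$ and $\rho^2=\frac{97}{64}<\frac{121}{64}=\tau(W)$.

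The fourth is $n=7$, where $s_0=-4$ and $\rho^2=2$. The available twists are $-5,-4,-3$, with weights $1,2,1$. No object of $\cP$ has a generator of twist $-5$ or a syzygy of twist $-3$, because it would split off. So an ideal sheaf in $\cP$ has resolution
\[\OO(-5)\oplus\OO(-4)^{1+g}\to\OO(-4)^g\oplus\OO(-3)^3.\]
Its subcomplex $[\OO(-4)^{1+g}\to\OO(-3)^3]$ has weight $1-2g$, so $g=0$. Let $A$ be a subobject. Lemma \ref{lem:horse}\,(i) fails, and the block triangular complex in that lemma shows that $A$ has at most one syzygy of twist $-5$. A generator of $A$ of twist $-4$ would then give a quotient complex of weight at least $1$, contradicting Lemma \ref{lem:sub}. So (ii) fails as well.
\end{proof}

\section{Walls that subcomplexes do not detect}\label{sec:B}

\noindent
We deduce Theorem B from the following statement. Fix a Euclidean norm on $K_0(\PP^2)\otimes\mathbb{R}$.

\begin{theorem}\label{thm:seq}
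Let $W_i$ be rational walls converging to a wall $W_\infty$ which is not narrow. Let $u_i$ be classes of a fixed rank $r>0$ and of integer slope $m_i\to\infty$, with $\theta_{W_i}(u_i)=0$. Suppose that the lattice $\Lambda_i=\ker\theta_{W_i}\subset K_0(\PP^2)$ has covering radius $o(m_i)$ in its real span. Then, for $i\gg0$, the wall $W_i$ is undetected for some stable sheaf of class $u_i$.
\end{theorem}

\noindent
By \eqref{eq:narrow}, $W_\infty$ encloses the pair of a bundle $F=\OO(k)$ or $F=\TT(k)$, which we fix.

\subsection{Stable objects near two rays}
In this subsection $\theta,w,s_0,\rho,\lambda$ refer to $W_\infty$. The real plane $\ker\theta$ contains the class $o$ with Chern character $(0,1,s_0)$, and the class
\[z_F=\begin{cases}w(k-2)[\OO(k-1)]-w(k-1)[\OO(k-2)]&\text{if }F=\OO(k),\\ w(k-1)[\OO(k+1)]-w(k+1)[\OO(k-1)]&\text{if }F=\TT(k).\end{cases}\]
The values of $w$ appearing here are positive. For $F=\TT(k)$ this follows from $3w(k\pm1)>w(k)$ and $w(k+1)+w(k-1)=2w(k)-2$. The form $\chi(F,-)$ vanishes on the two line bundles in $z_F$, while $\theta$ does not. So $\chi(F,-)$ changes sign on $\ker\theta$ at $z_F$.

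By a \emph{general object} of class $x$ we mean a general sheaf in $M(x)$ if $r_x\ge2$. If $r_x\le-2$, we mean $V^\vee[1]$ for a general $V\in M(-x^\vee)$. Call a real class $z\in\ker\theta$ \emph{good} if it has nonzero rank, has $\Delta>\delta(\mu)$, and satisfies the following. Whenever $W$ is close to $W_\infty$, and $x$ is a large integral class with $\theta_W(x)=0$ whose direction is close to that of $z$, the general object of class $x$ is stable along $W$. Goodness is an open condition.

\begin{lem}\label{lem:good}
Every class of nonzero rank in $\ker\theta$ which is close enough to $o$ or to $z_F$ is good. If $z$ and $z'$ are good, then $\chi(z,z')<0$.
\end{lem}

\begin{proof}
By (S3) it suffices to treat classes $x$ of positive rank. We verify \eqref{eq:outside}.

Let the direction of $x$ be close to $o$. Then $\mu_x$ and $\Delta_x$ are large, and $f_x(D)$ is close to $s_0+\frac32$ for all $D\in[0,\frac12]$. Let $E=E(x)$, and put $G=E$ if $h\ge0$ and $G=E(-3)$ if $h<0$. We have $|\mu_E-f_x(\frac12)|<\frac12$, and $h\ge0$ exactly when $\mu_E\le f_x(\Delta_E)$. So $|\mu_G-s_0|\le\frac32$, up to an arbitrarily small error. If $r_G\ge2$, then $\theta(G)>0$ because $\rho^2+\frac34>\frac94$. If $r_G=1$, then $|\mu_G-s_0|\le1+\lambda<\rho$, so again $\theta(G)>0$. These bounds persist for walls near $W_\infty$.

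Now consider classes close to $z_F$. If $z_F$ has rank zero, it is a positive multiple of $o$. So let it have positive rank, slope $\mu$ and discriminant $\Delta=P(\mu-\mu_F)-\Delta_F$. Then $\mu$ is a root of the linear function
\[g(t)=\tfrac12(t-a)(t-b)-P(t-\mu_F)+\Delta_F.\]
Since $W_\infty$ encloses the pair of $F$, we have $g<2\Delta_F-1<0$ at both $\mu_F$ and $\mu_F-3$. The formula for $z_F$ gives $\mu>\mu_F-3$, and hence $\mu>\mu_F$. The Lipschitz bound on $\delta$ now gives $\Delta>\delta(\mu)$. Moreover,
\[P(\mu-\mu_F)-\Delta=\Delta_F<\tfrac12,\qquad P(\mu-\mu_F+x_F)-\Delta>\Delta_F+\tfrac32x_F>\tfrac12.\]
So $f_{z_F}(\frac12)\in I_F$, and $E(x)=F$ for all $x$ with direction close to $z_F$. Then \eqref{eq:outside} holds for either sign of $h$.

Non-isomorphic stable objects along $W_i$ have $\chi\le0$ by (S4). Passing to the limit gives $\chi(z,z')\le0$ for good $z,z'$. The linear form $\chi(-,z')$ is nonzero on $\ker\theta$, because $\chi(z',z')<0$. As goodness is open, the inequality is strict.
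\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Choose good classes $z_2,z_3$ close to $z_F$ with $\chi(F,z_2)<0<\chi(F,z_3)$. Choose good classes $z_1$ of positive rank and $z_4$ of negative rank, so close to $o$ that
\begin{equation}\label{eq:slopes}
\mu(z_4)+3<\mu(z_j)<\mu(z_1)-3\qquad(j=2,3).
\end{equation}
Then $o$ is a positive combination of $z_1$ and $z_4$, and $u_i/m_i\to r\,o$. Pick $t_i\to\infty$ such that $t_i=o(m_i)$ and $\Lambda_i$ has covering radius $o(t_i)$. We can then write
\[u_i=x_1+x_2+x_3+x_4,\qquad x_j\in\Lambda_i,\]
where the direction of $x_j$ tends to that of $z_j$, the norms of $x_2,x_3$ are of order $t_i$, and the norms of $x_1,x_4$ are of order $m_i$. Take $i\gg0$, and work in $\cP=\cP_{W_i}$. Let $X^j$ be a general object of class $x_j$. These four objects are stable and pairwise non-isomorphic.

\medskip\noindent
\emph{Step 1: There are maps $\sigma\colon F\to X^3$, $\eta\colon X^2\to F(-3)[1]$ and a class $e\in\Ext^1(X^3,X^2)$ such that $\eta e\sigma\ne0$ in $\Ext^2(F,F(-3))$.}

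Suppose $F=\OO(k)$. Since $z_2$ and $z_3$ lie on the two sides of $z_F$, the Gaeta diagrams are
\[X^3=[\OO(k-2)^\bullet\to\OO(k-1)^\bullet\oplus\OO(k)^\bullet],\qquad X^2=[\OO(k-3)^\bullet\oplus\OO(k-2)^\bullet\to\OO(k-1)^\bullet],\]
with all exponents positive. Let $\sigma$ be a generator of twist $k$, and let $\eta$ be the projection onto a syzygy of twist $k-3$. The class $\sigma\eta\in\Ext^1(X^2,X^3(-3))$ is represented by a matrix with a nonzero constant entry. By \eqref{eq:ext} and minimality it is nonzero. Serre duality provides $e$.

Suppose $F=\TT(k)$. Now the diagrams are
\[X^3=[\OO(k-1)^\bullet\oplus\OO(k)^\bullet\to\OO(k+1)^\bullet],\qquad X^2=[\OO(k-1)^\bullet\to\OO(k)^\bullet\oplus\OO(k+1)^\bullet].\]
The inclusion of a syzygy $\OO(k)$ of $X^3$ extends to a chain map $\sigma$ from $[\OO(k)\to\OO(k+1)^3]$. Dually, the projection onto a generator $\OO(k)$ of $X^2$ extends to a chain map $\eta$ to $[\OO(k-1)^3\to\OO(k)]$. Let $e$ identify these two copies of $\OO(k)$. Then $\eta e\sigma$ is represented by the identity of $\OO(k)$, so it is nonzero by \eqref{eq:ext}.

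\medskip\noindent
\emph{Step 2: Let $L$ be a general line. There is $U^0\in\cP$, with an increasing filtration with factors $X^1,X^2,X^3,X^4$ in this order, such that $U^0|_L\cong\OO_L(m_i)^r$ and the middle extension class $e$ satisfies $\eta e\sigma\ne0$.}

By (S4), such filtered objects are parametrized by a tower of vector bundles, and every middle class occurs. Both requirements are open, so it is enough to achieve the first. Again by (S4), the map $\Ext^1(X,Y)\to\Ext^1_L(X|_L,Y|_L)$ is surjective for $X,Y\in\cP$. We may therefore build the extension on $L$.

Each $X^j|_L$ is $G_j$ or $G_j[1]$, according to the sign of its rank, where $G_j$ is a balanced bundle of slope $\mu(x_j)$. Start with $G_1$. For $j=2,3$, take the direct sum with $G_j$ in the first case. In the second case, embed each line bundle summand of $G_j$ as a subbundle of its own pair of summands of $G_1$, and take the quotient. This is possible by \eqref{eq:slopes} and because $t_i=o(m_i)$. We obtain a bundle $Z$ of rank $\operatorname{rk}G_4+r$. Its twists are bounded independently of $i$, and they exceed those of $G_4$. It remains to find an injection $G_4\to Z$ with balanced cokernel.

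Split $G_4$ into $r$ summands of nearly equal rank, and split $Z$ into $r$ summands whose ranks are larger by one. General maps between corresponding summands have line bundles as cokernels, and their degrees tend to infinity with $i$. So the total cokernel $Q$ satisfies $\Ext^1(Z,Q)=0$. As $\Ext^1(G_4,G_4)=0$, the Kodaira--Spencer map
\[\Hom(G_4,Z)\to\Hom(G_4,Q)\to\Ext^1(Q,Q)\]
is surjective. Hence the general cokernel is balanced. It has slope $m_i$, so it is $\OO_L(m_i)^r$.

\medskip\noindent
\emph{Step 3: Deformation to an extension of two stable objects.}

Let $A^0\subset U^0$ be the subobject with factors $X^1,X^2$, and put $B^0=U^0/A^0$. We regard $\eta$ as a map from $A^0$, and $\sigma$ as a map to $B^0$. The class $e\in\Ext^1(B^0,A^0)$ of $U^0$ satisfies $\eta e\sigma\ne0$.

Let $S$ be a smooth chart at $A^0$ of the stack in (S5). After shrinking $S$, each strictly semistable member has a subobject of class $x_1$ or $x_2$. By (S4), the stack of extensions with subobject of class $x_1$ and quotient of class $x_2$ has dimension $-\chi(x_1,x_1)-\chi(x_2,x_2)-\chi(x_2,x_1)$, and symmetrically for the other order. So the strictly semistable locus in $S$ has codimension at least
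\[\min\{-\chi(x_1,x_2),\ -\chi(x_2,x_1)\}.\]
By Lemma \ref{lem:good}, this is at least a positive constant times $m_it_i$.

Near $A^0$, represent $R\Hom(A,F(-3)[1])$ by a complex of trivial bundles on $S$ whose differentials vanish at $A^0$. Its cycles of degree zero are cut out in $S\times\Hom(A^0,F(-3)[1])$ by
\[\dim\Ext^2(A^0,F(-3))=\dim\Hom(F,A^0)\]
equations. This number is $O(m_i)$, because the resolutions of the $X^j$ have $O(m_i)$ summands with bounded twists. Since $t_i\to\infty$, no component of the locus of cycles lies over the strictly semistable locus. Hence $(A^0,\eta)$ deforms to a pair $(A,\eta)$ with $A$ stable. In the same way, using $\dim\Ext^1(F,B^0)=O(m_i)$, the pair $(B^0,\sigma)$ deforms to a pair $(B,\sigma)$ with $B$ stable.

We have $\Ext^j(B^0,A^0)=0$ for $j\ne1$, so $e$ extends along these deformations. By openness we obtain an exact sequence $0\to A\to U\to B\to0$ in $\cP$, of class $e$, with
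\[A,\ B\text{ stable},\qquad\eta e\sigma\ne0,\qquad U|_L\cong\OO_L(m_i)^r.\]
The sequence does not split, so $A$ is the only destabilizing subobject of $U$.

\medskip\noindent
\emph{Step 4: $U$ is a stable sheaf which is destabilized along $W_i$.}

The sheaf $\mathcal H^{-1}(U)$ is torsion-free and vanishes near $L$, so it is zero. Thus $U$ is a sheaf, locally free near $L$. Its torsion is zero-dimensional, and so it vanishes by (S2). The restriction to $L$ shows that $U$ is slope-semistable.

As $i\to\infty$, the number $\kappa(A)$ has a positive limit, while $\kappa(U)\to0$. So $U$ is stable just outside $W_i$ and unstable just inside. Move up the vertical ray through the center $s$ of $W_i$. Every nonzero subobject $A'$ of $U$ in $\Coh^s$ is a sheaf with $s<\mu(A')\le\mu(U)$. Hence $\nu_{s,t}(A')-\nu_{s,t}(U)$ does not increase with $t$. So $U$ remains stable, and it is Gieseker stable by (S6).

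\medskip\noindent
\emph{Step 5: The wall is undetected.}

By Lemma \ref{lem:sub}, a nonzero proper subcomplex of weight $\le0$ would represent $A$, and the quotient complex would represent $B$. The class $e$ would then be given by a matrix $B_1\to A_0$ without nonzero constant entries. Represent $\sigma$ and $\eta$ by chain maps. If $F=\OO(k)$, then $F$ has no syzygies, so $e\sigma=0$. If $F=\TT(k)$, then $\eta e\sigma$ is represented by a composite $\OO(k)\to B_1\to A_0\to\OO(k)$, which is zero. Both conclusions contradict Step 3.
\end{proof}

\subsection{Proof of Theorem B}
(a) Let $W$ be rational and not narrow. Choose $r>0$ such that $\frac r2(m-a)(m-b)\in\ZZ$ for all $m\in\ZZ$. The class $u_m$ of rank $r$, slope $m$ and discriminant $\frac12(m-a)(m-b)$ is integral and has weight zero. Apply Theorem \ref{thm:seq} to the constant sequence $W$.

\medskip\noindent
(b) Suppose the statement fails for a sequence $n_i\to\infty$. We pass to subsequences freely. Twisting by a line bundle translates walls by an integer, and so preserves $\rho$ and $\lambda$. We may therefore work with the classes $u_i$ of rank one, slope $m_i=\lfloor\sqrt{2n_i}\rfloor$ and discriminant $n_i$. We may assume that $u_i/m_i\to(0,1,s_0)$.

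Choose a wall with center $s_0$, and a compact neighborhood $\mathcal N$ of it on which $\tau<\rho^2<\tau+\epsilon$. The integral linear forms vanishing on $u_i$ form a lattice of rank two, whose covolume is of order $m_i$. Let $\ell_1\le\ell_2$ be its successive minima. In its real span, the forms which define walls in $\mathcal N$ contain a sector whose angle does not depend on $i$. This sector contains a disc of radius $10\ell_2$ at distance $O(\ell_2)$ from the origin. The disc contains at least $\ell_2/\ell_1$ pairwise non-proportional lattice points. Each defines a rational wall $W_i\in\mathcal N$ whose lattice $\Lambda_i$ has covolume $O(\ell_2)$.

The covering radius of $\Lambda_i$ is at most a constant times its covolume divided by its first minimum. If $\ell_2=o(m_i)$, it is therefore $o(m_i)$. Otherwise we may assume that $\ell_2$ is of order $m_i$ and that $\ell_1$ is bounded. Then the number of available walls tends to infinity. For fixed $R$ and $i\gg0$, each nonzero class of norm at most $R$ has weight zero on at most one of them. So we can choose $W_i$ such that the first minimum of $\Lambda_i$ tends to infinity, and again the covering radius is $o(m_i)$.

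Finally, we may assume that the $W_i$ converge in $\mathcal N$. Theorem \ref{thm:seq} with $r=1$ then contradicts the choice of the $n_i$. \qed

\end{document}
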